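\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\MC}{\mathfrak{M}_C}
\newcommand{\MT}{\widetilde{\mathfrak{M}}_C}
\newcommand{\MS}{\mathfrak{M}_C^{*}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\UT}{\operatorname{UT}}

\begin{document}

\title[Sharp Definable Envelopes]{Sharp Definable Envelopes in Groups with Chain Conditions on Centralizers up to Finite Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a group satisfies the chain condition on centralizers up to finite index; nothing is assumed about its quotients. We prove that each nilpotent subgroup of class $n$ lies in a definable subgroup which has class at most $n$ modulo a finite normal subgroup. This envelope has class at most $2n$ and virtually has class at most $n+1$, and both bounds are optimal. In centralizer dimension $d$, only $d$ parameters are needed, whatever the class. The solvable analogue is false, already in dimension $2$.
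\end{abstract}

\maketitle

\section{Introduction}

Finiteness conditions on centralizers are a meeting point of infinite group theory and model theory. The classical one, denoted $\MC$, forbids infinite descending chains of centralizers. When the number of strict inclusions in such chains is bounded, its maximum is the {\bf $c$-dimension} $\dim(G)$. Linear groups and stable groups have finite $c$-dimension, and Bryant's article \cite{Bryant} is the basic reference on $\MC$ groups.

Groups with a simple theory obey a chain condition only up to finite index. Given elements $a_1,a_2,\ldots$ of a group $G$, put
\[
\iota_i\ =\ |C_G(a_1,\ldots,a_{i-1}):C_G(a_1,\ldots,a_i)|.
\]
The group $G$ is $\MT$, with {\bf bound} $m$, if there are no $a_1,\ldots,a_m$ with $\iota_i\geq m$ for all $i\leq m$. As this condition is uniform and $\MC$ is not, we shall work with a common weakening of the two. We call $G$ an $\MS$ {\bf group} if it has no infinite sequence $(a_i)$ with $\iota_i\geq i$ for all $i$.

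A {\bf definable envelope} of a subgroup $H$ is a definable subgroup which contains $H$ and retains its algebraic properties. Alt\i nel and Baginski \cite{AB}, extending a theorem on stable groups, proved that a nilpotent subgroup of class $n$ of an $\MC$ group has a definable envelope of class $n$. Their envelope is {\bf $N_G(H)$-normal}, that is, normalized by $N_G(H)$, and it requires $dn$ parameters if $\dim(G)=d$. For groups with a simple theory, Milliet \cite{Milliet} found a definable nilpotent subgroup of class at most $2n$ which {\bf virtually contains} $H$, meaning that it contains a subgroup of finite index of $H$; see also \cite{PW}. Hempel \cite{Hempel} extended this to groups all of whose definable sections are $\MT$.

The hypothesis on sections is a real restriction, since even an $\MC$ group may violate it \cite[Example 1]{HK}. Hempel and Karhum\"aki \cite{HK} have recently removed it from the theorem that the Fitting subgroup is nilpotent. Our main theorem removes it from the construction of envelopes. At the same time it lowers the bound $2n$ for virtual containment to $n+1$, and it obtains true containment with the bound $2n$. Throughout, ``definable'' means definable with parameters in the language of groups, and $\gamma_k$ denotes the $k$th term of the lower central series.

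\begin{maintheorem}
Let $G$ be an $\MS$ group and let $H\leq G$ be nilpotent of class $n\geq 1$. Then $H$ lies in a definable $N_G(H)$-normal subgroup $D$ such that:
\begin{enumerate}
\item $\gamma_{n+1}(D)$ is finite, and is trivial if $G$ is $\MC$;
\item $D$ is nilpotent of class at most $2n$;
\item $D$ has a definable $N_G(H)$-normal subgroup of finite index which is nilpotent of class at most $n+1$.
\end{enumerate}
If $G$ is $\MT$ with bound $m$, then a subgroup $D$ with (2) and (3) can be defined by a formula depending only on $m$ and $n$, with $|\gamma_{n+1}(D)|$ bounded in terms of $m$ and $n$.

For every $n$, the bounds $2n$ and $n+1$ are optimal, even among $\MT$ groups.
\end{maintheorem}

Part (1) contains the existence theorem of \cite{AB}. In the original setting of $\MC$ groups the method gives more (Theorem \ref{exact}). The envelope is the solution set of a finite system of equations, and in dimension $d$ it has a first-order definition with $d$ parameters instead of $dn$. The chain of subgroups $E_k(H)$ introduced in \cite{AB} stabilizes for an arbitrary subgroup $H$, which settles a problem left open by \c{C}akmak \cite{Cakmak}.

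Alt\i nel and Baginski asked whether their theorem remains true for solvable subgroups. It does not: there is a $3$-generator group of dimension $2$ with a metabelian subgroup that no definable solvable subgroup contains, even virtually (Theorem \ref{solvable}).

Our construction builds on the descending chain of \cite{AB}, on a commutator argument of Bryant, and on a finiteness theorem of Hempel. The use of finite normal subgroups to bring Bryant's argument to bear on $\MT$ groups appears in \cite{HK}, for iterated centralizers of normal subgroups. The difficulty with envelopes is that factoring out a finite subgroup at one stage of the chain may undo the earlier stages. We overcome this by treating all sufficiently large finite normal subgroups simultaneously.

From model theory we use only definability and the Compactness Theorem. Section 2 collects lemmas which hold in all groups. Section 3 constructs the envelopes, and Section 4 gives the examples.

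\section{Preliminaries}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and longer commutators are left-normed. The lower central series begins with $\gamma_1(G)=G$ and the upper central series with $Z_0(G)=1$. For $K\leq G$, the elements of $G$ with finitely many $K$-conjugates form a subgroup $\FC_G(K)$, which is normalized by $K$. We shall use four classical facts.

\begin{lem}\label{classical}
Let $G$ be a group.
\begin{enumerate}
\item {\rm(Three Subgroup Lemma, \cite[5.1.10]{Robinson})} If $A,B,C\leq G$ and a normal subgroup of $G$ contains $[A,B,C]$ and $[B,C,A]$, then it contains $[C,A,B]$.
\item {\rm(\cite[5.1.11]{Robinson})} $[\gamma_i(G),Z_k(G)]\leq Z_{k-i}(G)$ for $1\leq i\leq k$.
\item {\rm(P.~Hall \cite{Hall})} If $\gamma_{n+1}(G)$ is finite, then $Z_{2n}(G)$ has finite index in $G$.
\item {\rm(B.~H.~Neumann \cite{Neumann})} If $G$ is a union of finitely many subgroups, then one of them has finite index.
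\end{enumerate}
\end{lem}

It is convenient to name the property which drives the construction in \cite{AB}.

\begin{defn}
Let $k\geq 0$. A subgroup $H$ of a group $E$ is {\bf $k$-dense} in $E$ if, for all $1\leq j\leq k$ and all $g\in E$,
\[
[g,H]\subseteq Z_{j-1}(E)\quad\Longrightarrow\quad g\in Z_j(E).
\]
\end{defn}

In terms of iterated centralizers, this says that $C_E^j(H)=Z_j(E)$ for $j\leq k$. Every subgroup is $0$-dense. The next observation is also from \cite{AB}.

\begin{lem}\label{heredity}
Let $H$ be $k$-dense in $E$ and let $H\leq P\leq E$. Then $H$ is $k$-dense in $P$, and $Z_j(P)=P\cap Z_j(E)$ for all $j\leq k$. In particular, if $H$ is nilpotent of class at most $k$, then $H\leq Z_k(E)$.
\end{lem}
\begin{proof}
We use induction on $j$. Suppose $Z_{j-1}(P)=P\cap Z_{j-1}(E)$, where $1\leq j\leq k$. If $g\in P$ and $[g,H]\subseteq Z_{j-1}(P)$, then $g\in P\cap Z_j(E)\leq Z_j(P)$. This is the density condition at level $j$. Applied to the elements of $Z_j(P)$, it also gives $Z_j(P)=P\cap Z_j(E)$. For the last assertion take $P=H$.
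\end{proof}

The following lemma converts commutation modulo $Z_{k-1}(E)$, where no chain condition is available, into commutation in $E$ itself. It is a one-element form of \cite[Lemma 2.5]{Bryant} and of its variant in \cite{AB}, and the induction is Bryant's.

\begin{lem}\label{key}
Let $k\geq 1$, let $H$ be $(k-1)$-dense in $E$, and let $H\leq P\leq E$. Suppose that $h\in E$ satisfies $[h,H]\subseteq Z_{k-1}(E)$. Then
\[
[h,P]\subseteq Z_{k-1}(E)\quad\Longleftrightarrow\quad h\in C_E(\gamma_k(P)).
\]
\end{lem}
\begin{proof}
Write $Z_i=Z_i(E)$. If $[h,P]\subseteq Z_{k-1}$ and $Q=\langle P,h\rangle$, then $[h,Q]\subseteq Q\cap Z_{k-1}\leq Z_{k-1}(Q)$. So $h\in Z_k(Q)$, and $h$ centralizes $\gamma_k(P)$ by Lemma \ref{classical}(2).

Conversely, suppose that $B=\langle h\rangle$ centralizes $\gamma_k(P)$. We show that
\[
[B,\gamma_{k-i}(P)]\ \leq\ Z_i\qquad (0\leq i\leq k-1).
\]
The case $i=0$ is our assumption and the case $i=k-1$ is the conclusion. Let $i\geq 1$ and $A=\gamma_{k-i}(P)$. By induction and by Lemma \ref{classical}(2),
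\[
[A,H,B]\leq[\gamma_{k-i+1}(P),B]\leq Z_{i-1},\qquad
[H,B,A]\leq [Z_{k-1},\gamma_{k-i}(E)]\leq Z_{i-1}.
\]
Hence $[B,A,H]\leq Z_{i-1}$, and density gives $[B,A]\leq Z_i$.
\end{proof}

Our last general lemma follows by combining \cite[Theorem 2.27]{Hempel} with \cite[Lemma 2.5]{HK}. We give a direct proof, modelled on Neumann's treatment of groups with bounded conjugacy classes \cite{Neumann}.

\begin{lem}\label{orbits}
Let $C$ and $T$ be subgroups of a group such that $C$ normalizes $T$. Suppose that, for some integer $m$, each element of $T$ has at most $m$ conjugates under $C$. Then $[T,K]$ is finite for some subgroup $K$ of finite index in $C$.
\end{lem}
\begin{proof}
The elements $c\in C$ with $|T:C_T(c)|$ finite form a subgroup $C^0$. For any $c_0,\ldots,c_m\in C$, the subgroups $C_T(c_ic_j^{-1})$ with $i\neq j$ cover $T$, so some such $c_ic_j^{-1}$ lies in $C^0$ by Lemma \ref{classical}(4). Thus $|C:C^0|\leq m$, and we may assume that $C=C^0$.

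Choose $t_0\in T$ with the largest possible number of $C$-conjugates, and list them as $t_0^{c_1},\ldots,t_0^{c_r}$. The subgroup $T_1=C_T(c_1,\ldots,c_r)$ has finite index in $T$. For $t\in T_1$ the elements $(tt_0)^{c_i}=tt_0^{c_i}$ are distinct, so they are all the $C$-conjugates of $tt_0$. Given $c\in C$, we therefore have $t^ct_0^c=tt_0^{c_i}$ for some $i$. Hence $[t,c]$ lies in the finite set
\[
S=\{\,t_0^{c_i}(t_0^{c_j})^{-1}\mid 1\leq i,j\leq r\,\}\subseteq T.
\]

Write $T=RT_1$ with $R\subseteq T$ finite, and let $K=C_C(R\cup S)$, a subgroup of finite index in $C$. For $u\in R$, $t\in T_1$ and $c\in K$ we have $[ut,c]=[t,c]$. So $[t,c]\in S$ for all $t\in T$ and $c\in K$. Such a commutator is centralized by $K$, whence $[t,c]^e=[t,c^e]\in S$ for all $e$. Thus $[T,K]$ is generated by finitely many elements of finite order. Its centralizer contains $K$ and is normalized by $T$, so it contains $[T,K]$. Therefore $[T,K]$ is abelian, and hence finite.
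\end{proof}

\section{Centralizers up to finite index and definable envelopes}

If $B\leq A$, then $|B:C_B(a)|\leq |A:C_A(a)|$ for every element $a$. Consequently $\MS$ passes to subgroups. For the same reason, deleting the first terms of a sequence can only increase the remaining indices $\iota_i$, so every $\MT$ group is $\MS$. Clearly every $\MC$ group is $\MS$ as well.

In an $\MC$ group, the centralizer of a subgroup $Y$ is that of a finite subset of $Y$. We begin by showing that in an $\MS$ group the failure of this property is measured by a canonical finite subgroup. A related statement for normal subgroups of $\MT$ groups is \cite[Lemma 3.1]{HK}.

\begin{defn}
Let $Y\leq G$. A subgroup of $G$ is {\bf $Y$-admissible} if it is a subgroup of finite index in $C_G(Y_0)$ for some finite $Y_0\subseteq Y$.
\end{defn}

\begin{prop}\label{defect}
Let $G$ be an $\MS$ group and $Y\leq G$. Among the subgroups $[Y,K]$, with $K$ a $Y$-admissible subgroup, there is a least one, $\Phi_G(Y)$. It is finite, it is invariant under all automorphisms of $G$ which stabilize $Y$, and it is trivial if $G$ is $\MC$.
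\end{prop}
\begin{proof}
There is a finite $Y_0\subseteq Y$ such that, for $C=C_G(Y_0)$, we have $Y\leq \FC_G(C)$. Otherwise we could choose a sequence in $Y$ with all indices $\iota_i$ infinite. Put $T=\FC_G(C)$. If the finite numbers $|C:C_C(t)|$, for $t\in T$, were unbounded, we could successively choose $a_i\in T$ with
\[
|C:C_C(a_i)|\ \geq\ i\cdot|C:C_C(a_1,\ldots,a_{i-1})|.
\]
Then $\iota_i\geq |C_C(a_1,\ldots,a_{i-1}):C_C(a_1,\ldots,a_i)|\geq i$ for all $i$, contrary to $\MS$. Lemma \ref{orbits} now provides a $Y$-admissible $K$ with $[Y,K]$ finite.

Choose such a $K$ with $|[Y,K]|$ minimal. If $K'$ is $Y$-admissible, so is $K\cap K'$, and therefore $[Y,K]=[Y,K\cap K']\leq[Y,K']$. So $[Y,K]$ is the least member of the family. An automorphism stabilizing $Y$ permutes the family and hence fixes this member. If $G$ is $\MC$, then $C_G(Y)$ is itself $Y$-admissible, and $\Phi_G(Y)=1$.
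\end{proof}

Until the end of the proof of Theorem \ref{main}, we fix an $\MS$ group $G$ and a subgroup $H$, not yet assumed nilpotent. Let $\Gamma$ be the group of automorphisms of $G$ which stabilize $H$. Every $\Gamma$-invariant subgroup is $N_G(H)$-normal, and in particular is normalized by $H$.

\begin{defn}
Let $k\geq 0$. A pair $(E,F)$ of $\Gamma$-invariant subgroups is {\bf $k$-good} if $E$ is definable and contains $H$, if $F$ is a finite subgroup of $E$, and if every finite subgroup $L$ normalized by $H$ with $F\leq L\leq E$ satisfies:
\begin{enumerate}
\item[(a)] $L\lhd E$;
\item[(b)] $HL/L$ is $k$-dense in $E/L$.
\end{enumerate}
\end{defn}

Only the case $L=F$ is needed in the end, but the quantification over $L$ is what makes the induction work.

\begin{prop}\label{good}
For every $k\geq 0$ there is a $k$-good pair $(E,F)$. If $G$ is $\MC$, one may take $F=1$.
\end{prop}
\begin{proof}
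We shall twice use the following evident principle.
\begin{enumerate}
\item[$(*)$] Suppose that every member of a family of subgroups contains $K$, and that $K$ has finite index in some finite subintersection. Then the intersection of the family equals a finite subintersection.
\end{enumerate}

\emph{The case $k=0$.} Let $T=\FC_G(H)$ and $\Phi=\Phi_G(T)$; both are $\Gamma$-invariant. Write $\Phi=[T,K]$, where $K$ has finite index in $C_G(T_0)$ and $T_0\subseteq T$ is finite and nonempty. Since $\Phi$ is finite, $N=N_G(\Phi)$ is definable, and it contains $T$ and $K$. For $t\in T$ put
\[
B(t)=\{x\in N\mid [x,t]\in\Phi\}.
\]
This is a definable subgroup containing $K$, and $C_N(t)$ has index at most $|\Phi|$ in it. Hence $K$ has finite index in $\bigcap_{t\in T_0}B(t)$. By $(*)$, the $\Gamma$-invariant subgroup $B=\bigcap_{t\in T}B(t)$ is definable.

By the definition of $T$, the subgroup $C_H(T_0)$ has finite index in $H$. So $H\cap K$, and with it $H\cap B$, has finite index in $H$. Thus $E=BH$ is a finite union of cosets of $B$, and is a definable $\Gamma$-invariant subgroup. Let $F=\Phi\cap E$. If $L$ is finite and normalized by $H$, with $F\leq L\leq E$, then $L\leq T$. Therefore $[B,L]\leq\Phi\cap E\leq L$, and $L\lhd BH$. This proves (a), and (b) is vacuous.

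\emph{The inductive step.} Let $k\geq1$ and let $(E,F)$ be $(k-1)$-good. Let $\mathcal L$ be the directed family of finite normal subgroups of $E$ containing $F$. For $L\in\mathcal L$ define subgroups $Z_L$ and $Y_L$ of $E$ by
\[
Z_L/L=Z_{k-1}(E/L),\qquad Y_L=\{h\in E\mid [h,H]\subseteq Z_L\}.
\]
Each $Z_L$ is definable. Both $Z_L$ and $Y_L$ increase with $L$, so $Y=\bigcup_{L\in\mathcal L}Y_L$ is a subgroup, and it is $\Gamma$-invariant.

Apply Proposition \ref{defect} in the $\MS$ group $E$. We obtain a finite $\Gamma$-invariant subgroup $\Phi_E(Y)=[Y,K]$, where $K$ has finite index in $C_E(Y_0)$ for some finite nonempty $Y_0\subseteq Y$. By (a), the $\Gamma$-invariant subgroup
\[
F^+=F\,\Phi_E(Y)
\]
belongs to $\mathcal L$. Let $I$ be the set of pairs $(L,h)$ with $F^+\leq L\in\mathcal L$ and $h\in Y_L$. For $(L,h)\in I$ consider the definable subgroups
\[
E(L,h)=\{x\in E\mid [x,h]\in Z_L\},\qquad C(L,h)=\{x\in E\mid [x,h]\in L\}.
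\]
Note that $H\leq E(L,h)$. By (b), Lemma \ref{key} applies in $E/L$. It shows that, whenever $H\leq P\leq E$ and $(L,h)\in I$,
\begin{equation}\label{transfer}
P\leq E(L,h)\quad\Longleftrightarrow\quad \gamma_k(P)\leq C(L,h).
\end{equation}

Every $C(L,h)$ contains $K$, because $[Y,K]\leq F^+\leq L$. Choose $L_0\in\mathcal L$ with $F^+\leq L_0$ and $Y_0\subseteq Y_{L_0}$. As $|C(L_0,h):C_E(h)|\leq|L_0|$, the subgroup $K$ has finite index in $\bigcap_{h\in Y_0}C(L_0,h)$. By $(*)$ there is a finite nonempty $I_0\subseteq I$ with
\begin{equation}\label{finite}
\bigcap_{(L,h)\in I_0}C(L,h)\ =\ \bigcap_{(L,h)\in I}C(L,h).
\end{equation}
Set $P=\bigcap_{(L,h)\in I_0}E(L,h)$, a definable subgroup containing $H$. By \eqref{transfer}, $\gamma_k(P)$ lies in the left side of \eqref{finite}, hence in the right side. The reverse implication of \eqref{transfer} then gives
\[
P\ =\ \bigcap_{(L,h)\in I}E(L,h).
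\]
Since $\Gamma$ permutes $I$, the subgroup $P$ is $\Gamma$-invariant.

We claim that $(P,P\cap F^+)$ is $k$-good. Let $M$ be a finite subgroup normalized by $H$ with $P\cap F^+\leq M\leq P$. Then $L=MF^+$ lies in $\mathcal L$ by (a), and $P\cap L=M(P\cap F^+)=M$. So $M\lhd P$, and we may identify $P/M$ with the subgroup $PL/L$ of $E/L$. By Lemma \ref{heredity}, $HM/M$ is $(k-1)$-dense in $P/M$, and
\[
Z_{k-1}(P/M)=(P\cap Z_L)/M.
\]
If now $h\in P$ and $[h,H]\subseteq P\cap Z_L$, then $(L,h)\in I$. Hence $P\leq E(L,h)$, that is, $[h,P]\subseteq P\cap Z_L$. So $hM\in Z_k(P/M)$, and the claim is proved.

If $G$ is $\MC$, then $\Phi_G(T)$ and all the groups $\Phi_E(Y)$ are trivial, so the second member of the pair is trivial at every stage.
\end{proof}

We can now prove the Main Theorem, apart from the optimality of the bounds.

\begin{thm}\label{main}
Let $G$ be an $\MS$ group and let $H\leq G$ be nilpotent of class $n\geq 1$. Then $H$ lies in a definable $N_G(H)$-normal subgroup $D$ such that:
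\begin{enumerate}
\item $\gamma_{n+1}(D)$ is finite, and is trivial if $G$ is $\MC$;
\item $D$ is nilpotent of class at most $2n$;
\item $D$ has a definable $N_G(H)$-normal subgroup of finite index which is nilpotent of class at most $n+1$.
\end{enumerate}
If $G$ is $\MT$ with bound $m$, then a subgroup $D$ with (2) and (3) can be defined by a formula depending only on $m$ and $n$, with $|\gamma_{n+1}(D)|$ bounded in terms of $m$ and $n$.
\end{thm}
\begin{proof}
Take an $n$-good pair $(E,F)$, with $F=1$ if $G$ is $\MC$. Define $D_1$ by $D_1/F=Z_n(E/F)$. This subgroup is definable and $\Gamma$-invariant, it contains $H$ by Lemma \ref{heredity}, and $\gamma_{n+1}(D_1)\leq F$. Write $Z_i=Z_i(D_1)$ and put
\[
D=HZ_{2n}.
\]
By Lemma \ref{classical}(3), $D$ is a finite union of cosets of $Z_{2n}$, so it is definable. It is $\Gamma$-invariant, and it satisfies (1) because $D\leq D_1$.

For (2) we show that $\gamma_{i+1}(D)\leq\gamma_{i+1}(H)Z_{2n-i}$ for $0\leq i\leq 2n$. This is clear for $i=0$, so let $i\geq1$. Modulo $Z_{2n-i}$, the subgroup $Z_{2n-i+1}$ is central, and $Z_{2n}$ commutes with $\gamma_i(H)$ by Lemma \ref{classical}(2). Hence, by induction,
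\[
\gamma_{i+1}(D)\ \leq\ [\gamma_i(H)Z_{2n-i+1},\,HZ_{2n}]\ \leq\ \gamma_{i+1}(H)Z_{2n-i}.
\]
Taking $i=2n$ gives $\gamma_{2n+1}(D)=1$.

For (3), let $D^\circ=C_D(\gamma_{n+1}(D))$. As the centralizer of a finite characteristic subgroup, it is definable, $N_G(H)$-normal and of finite index in $D$. It centralizes $\gamma_{n+1}(D^\circ)$, so its class is at most $n+1$.

Finally, fix $m$ and $n$. In the language of groups with a predicate for $H$, the pairs $(G,H)$ with $G$ an $\MT$ group of bound $m$ and $H$ a subgroup of class $n$ form an elementary class. Given a formula $\phi(x,\overline y)$ of the language of groups and an integer $s$, consider the following assertion: for some $\overline a$, the set $\phi(G,\overline a)$ is an $N_G(H)$-normal subgroup of class at most $2n$ containing $H$, and the commutators $[x_1,\ldots,x_{n+1}]$ of its elements all lie in one subgroup of order at most $s$. This is a first-order sentence, and we have shown that each pair in the class satisfies one such sentence. By compactness, finitely many of them suffice. Since $G\neq1$, the corresponding formulas can be merged into one, with equalities between additional parameters selecting among them. Property (3) follows as in the preceding paragraph.
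\end{proof}

\begin{cor}
Every maximal nilpotent subgroup of an $\MS$ group is definable. \qed
\end{cor}

Groups with a simple theory are $\MT$ (see \cite{Hempel,HK}), so part (3) also improves the bound on the class in \cite{Milliet}.

\begin{cor}
In a group with a simple theory, every nilpotent subgroup $H$ of class $n$ is virtually contained in a definable $N_G(H)$-normal nilpotent subgroup of class at most $n+1$. \qed
\end{cor}

We now return to $\MC$ groups. For any $H\leq G$, put $E_0=G$ and, for $k\geq1$,
\begin{align*}
Y_k&=\{h\in E_{k-1}\mid [h,H]\subseteq Z_{k-1}(E_{k-1})\},\\
E_{k,h}&=\{x\in E_{k-1}\mid [x,h]\in Z_{k-1}(E_{k-1})\}\qquad(h\in Y_k),\\
E_k&=\textstyle\bigcap_{h\in Y_k}E_{k,h}.
\end{align*}
Each $E_k$ contains $H$ and is $N_G(H)$-normal. Moreover $H$ is $k$-dense in $E_k$. Indeed, by induction and Lemma \ref{heredity} it is $(k-1)$-dense, and $Z_{k-1}(E_k)=E_k\cap Z_{k-1}(E_{k-1})$. So an element $g\in E_k$ with $[g,H]\subseteq Z_{k-1}(E_k)$ lies in $Y_k$, and therefore in $Z_k(E_k)$. These are the subgroups $E_k(H)$ of \cite{AB,Cakmak}. In \cite{AB} the chain condition is invoked afresh for each $k$. The point of the next proof is that a single chain of centralizers governs all stages.

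\begin{thm}\label{exact}
Let $G$ be an $\MC$ group and let $H$ be any subgroup.
\begin{enumerate}
\item The chain $E_0\geq E_1\geq\cdots$ is eventually constant. If $\dim(G)\leq d$, at most $d$ of its inclusions are strict.
\item If $\dim(G)\leq d$, then $E_n$ and $Z_n(E_n)$ are definable with at most $d$ parameters, by formulas from a finite list which depends only on $d$ and $n$.
\item Each of $E_n$ and $Z_n(E_n)$ is the solution set of a finite system of equations in one variable with coefficients in $G$.
\end{enumerate}
If $H$ is nilpotent of class $n$, then $Z_n(E_n)$ is an $N_G(H)$-normal subgroup of class $n$ containing $H$.
\end{thm}
\begin{proof}
The last assertion follows from Lemma \ref{heredity}.

We descend from $E_{k-1}$ to $E_k$ one parameter at a time. Start with $P=E_{k-1}$. As long as $P\neq E_k$, choose $h\in Y_k$ with $P\not\leq E_{k,h}$, and replace $P$ by $P'=P\cap E_{k,h}$; call this a \emph{cut}. By Lemma \ref{key}, applied in $E_{k-1}$, the element $h$ centralizes $\gamma_k(P')$ but not $\gamma_k(P)$. Hence
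\[
C_G(\gamma_k(P))\ <\ C_G(\gamma_k(P')).
\]
On reaching $P=E_k$ we pass to stage $k+1$, and $C_G(\gamma_k(P))\leq C_G(\gamma_{k+1}(P))$. So the groups $C_G(\gamma_k(P))$, taken over the entire process, form an ascending chain which grows at every cut. Ascending chains of centralizers in $G$ are finite, since $C\mapsto C_G(C)$ is an order-reversing involution on centralizers. Thus every stage terminates, and the total number of cuts is finite. It is at most $d$ if $\dim(G)\leq d$. This proves (1).

The groups $E_n$ and $Z_n(E_n)$ are definable from the elements $h$ used in the cuts. The formulas depend only on the numbers of cuts made at stages $1,\ldots,n$, and these numbers have sum at most $d$. This proves (2).

For (3), choose as in \cite{Bryant} a finite nonempty $S\subseteq H$ such that $X=\langle S\rangle$ satisfies $C_G(\gamma_j(X))=C_G(\gamma_j(H))$ for $1\leq j\leq n$. This is possible because $C_G(\gamma_j(H))$ is the centralizer of a finite subset of $\gamma_j(H)$. Fix $k\leq n$. We show by induction on $j\leq k$ that $X$ is $j$-dense in $E_k$. Suppose that $X$ is $(j-1)$-dense, and let $g\in E_k$ satisfy $[g,X]\subseteq Z_{j-1}(E_k)$. We apply Lemma \ref{key} twice with $X$ as the dense subgroup. Taking $P=X$ shows that $g$ centralizes $\gamma_j(X)$, hence $\gamma_j(H)$. Taking $P=H$ then gives $[g,H]\subseteq Z_{j-1}(E_k)$, so $g\in Z_j(E_k)$ as required.

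It follows that, for $j\leq k\leq n$,
\[
Z_j(E_k)=\{x\in E_k\mid [x,s_1,\ldots,s_j]=1\text{ for all }s_1,\ldots,s_j\in S\}.
\]
Therefore $E_k$ is defined inside $E_{k-1}$ by the equations $[x,h,s_1,\ldots,s_{k-1}]=1$, where $s_i\in S$ and $h$ runs over the finitely many elements used at stage $k$. Collecting these for $k\leq n$ defines $E_n$. Adding the equations $[x,s_1,\ldots,s_n]=1$ defines $Z_n(E_n)$.
\end{proof}

The number of parameters in (2) has to grow linearly with $d$, already for $n=1$. An extraspecial group of order $p^{2r+1}$ has dimension at most $2r$. Its maximal abelian subgroups correspond to the Lagrangian subspaces of $\mathbb F_p^{2r}$, of which there are at least $p^{r(r+1)/2}$. A list of $N$ formulas with $\ell$ parameters defines at most $Np^{(2r+1)\ell}$ subsets. If the list is to serve for all $p$, then $\ell>r/4$.

\section{Optimal bounds and solvable subgroups}

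All our examples rest on a standard counting argument. A countable group has only countably many definable subgroups. Suppose it has uncountably many subgroups $H_\eta$, no two of which are (virtually) contained in a common subgroup with a given property. Then some $H_\eta$ is (virtually) contained in no definable subgroup with that property.

To verify the chain condition we use the next lemma. It applies whenever $G/Z$ is linear, since centralizers in a linear group are its intersections with subspaces of a matrix algebra.

\begin{lem}\label{finiteby}
If $Z\lhd G$ is finite and $G/Z$ has finite dimension $d$, then $G$ is $\MT$.
\end{lem}
\begin{proof}
Given a sequence $(a_i)$, for all but at most $d$ values of $i$ the centralizer of $a_1Z,\ldots,a_{i-1}Z$ in $G/Z$ centralizes $a_iZ$. For these $i$, the conjugates of $a_i$ under $C_G(a_1,\ldots,a_{i-1})$ lie in $a_iZ$, so $\iota_i\leq|Z|$.
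\end{proof}

The following proposition completes the proof of the Main Theorem. For $n=1$ it reflects the well-known behaviour of infinite extraspecial groups.

\begin{prop}\label{sharp}
Let $n\geq1$.
\begin{enumerate}
\item Some $\MT$ group has a nilpotent subgroup of class $n$ which is contained in no definable nilpotent subgroup of class less than $2n$.
\item Some $\MT$ group has a nilpotent subgroup of class $n$ which is virtually contained in no definable nilpotent subgroup of class less than $n+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a prime $p>2n$.

(1) Let $W=\mathbb F_p[t]/(t^n)$, let $A=\bigoplus_{i<\omega}W$, and let
\[
Z=W\otimes_{\mathbb F_p} W\cong\mathbb F_p[s,t]/(s^n,t^n).
\]
Make $N=A\times A\times Z$ a group by setting
\[
(a,b,z)(a',b',z')=\Bigl(a+a',\ b+b',\ z+z'+\sum_i a_i\otimes b'_i\Bigr).
\]
Let a generator $x$ of a cyclic group of order $p$ act on each copy of $W$ as multiplication by $1+t$, and on $Z$ as multiplication by $(1+s)(1+t)$. Put $G=N\rtimes\langle x\rangle$. The subgroup $Z$ is finite and normal. The quotient $G/Z$ is linear, being a finite extension of an elementary abelian $p$-group. So $G$ is a countable $\MT$ group.

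For $\eta\subseteq\omega$, the elements $(a,b,0)$ with $a$ supported on $\eta$ and $b$ supported on $\omega\setminus\eta$ form an abelian subgroup $A_\eta$, which is a nonzero free $W$-module. Hence $H_\eta=A_\eta\langle x\rangle$ has class $n$. Let $\eta\neq\eta'$ and $D=\langle H_\eta,H_{\eta'}\rangle$. Commutators at a coordinate where $\eta$ and $\eta'$ differ show that $1\otimes1\in\gamma_2(D)$. Taking the commutator with $x$ a further $2n-2$ times, we find that $\gamma_{2n}(D)$ contains
\[
(s+t+st)^{2n-2}=\binom{2n-2}{n-1}s^{n-1}t^{n-1}\neq0 .
\]
So no subgroup of class less than $2n$ contains two of the $H_\eta$.

(2) Let $\Bbbk$ be a countably infinite field of characteristic $p$, and let $\mu:\Bbbk\to\mathbb F_p$ be additive and nonzero. Let $R=\Bbbk[u_i,v_i: i<\omega]$ be a polynomial ring. For $f\in R$, let $\lambda(f)$ be the image under $\mu$ of the sum of the coefficients in $f$ of the monomials $u_iv_i$.

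Consider the unitriangular group $U=\UT_{n+2}(R)$, with elementary matrices $e_{jl}(f)$, and put $G=U/e_{1,n+2}(\ker\lambda)$. The image $Z$ of $e_{1,n+2}(R)$ is central of order $p$. Deleting the last, respectively the first, row and column embeds $G/Z$ in $\UT_{n+1}(R)\times\UT_{n+1}(R)$. So $G/Z$ is linear, and $G$ is a countable $\MT$ group.

For $\eta\subseteq\omega$, let $R_\eta$ be the $\Bbbk$-subalgebra generated by the $u_i$ with $i\in\eta$ and the $v_i$ with $i\notin\eta$. Since $\lambda(R_\eta)=0$, the image $H_\eta$ of $\UT_{n+2}(R_\eta)$ in $G$ has class $n$. Suppose that a subgroup $D$ virtually contains $H_\eta$ and $H_{\eta'}$, and that $i\in\eta\setminus\eta'$. Then there is an additive subgroup $V$ of finite index in $\Bbbk$ such that $D$ contains the images of $e_{12}(Vu_i)$, of $e_{23}(Vv_i)$, and of $e_{j,j+1}(V)$ for $3\leq j\leq n+1$. Fix $0\neq c\in V$. For $a,b\in V$, the group $\gamma_{n+1}(D)$ contains the image of
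\[
[e_{12}(au_i),e_{23}(bv_i),e_{34}(c),\ldots,e_{n+1,n+2}(c)]=e_{1,n+2}(abc^{n-1}u_iv_i).
\]
The $\mathbb F_p$-bilinear form $(a,b)\mapsto\mu(abc^{n-1})$ on $\Bbbk$ is nondegenerate, so the orthogonal complement of $V$ is finite and cannot contain $V$. Hence $\gamma_{n+1}(D)\neq1$. So no subgroup of class at most $n$ virtually contains two of the $H_\eta$.
\end{proof}

We conclude with the question of Alt\i nel and Baginski. Our example has the form $F/[R,R]$ with $F$ free. Such a group can have very short chains of centralizers however complicated $F/R$ may be. The description of its centralizers is classical, going back to Auslander--Lyndon \cite{AL} and Mal'cev \cite{Malcev}, and we prove the part that we need.

\begin{thm}\label{solvable}
There is a $3$-generator group $G$ of dimension $2$ with a metabelian subgroup which is not virtually contained in any definable solvable subgroup of $G$.
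\end{thm}
\begin{proof}
Let $Q$ be the restricted wreath product of a free group of rank $2$ by $\mathbb Z$. Its base group is $\bigoplus_{i\in\mathbb Z}\langle a_i,b_i\rangle$, each summand being free on $a_i,b_i$. Free groups admit bi-invariant orders. Ordering the base group lexicographically, and then the extension by $\mathbb Z$, we see that $Q$ does too. Thus $Q$ is torsion-free and roots in $Q$ are unique. In particular, two elements of $Q$ commute whenever some nonzero powers of them commute.

Write $Q=F/R$ with $F$ free of rank $3$, and put
\[
G=F/[R,R],\qquad M=R/[R,R].
\]
Let $g\mapsto\overline g$ be the projection of $G$ onto $Q$; its kernel $M$ is abelian.

\emph{If $g\in G\setminus M$, then $C_M(g)=1$.} The preimage $S$ of $\langle\overline g\rangle\cong\mathbb Z$ in $F$ is free. The images of finitely many elements of a basis of $S$ generate $\langle \overline g\rangle$, so after Nielsen transformations some basis element $u$ maps to $\overline g$. Multiplying the other basis elements by powers of $u$, we obtain a basis $\{u\}\cup\{v_j\}$ with all $v_j\in R$. Then $R$ is free on the conjugates $v_j^{u^i}$, $i\in\mathbb Z$. Hence $g$ permutes a basis of the free abelian group $M$ without finite orbits, and it fixes no nontrivial element.

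\emph{If $g,h\in G$ commute, then $\langle\overline g,\overline h\rangle$ is cyclic.} Otherwise this group is free abelian with basis $\overline g,\overline h$, and we identify it with $\UT_3(\mathbb Z)$ modulo its center. Its preimage $S$ in $F$ is free, so the map $S\to\langle\overline g,\overline h\rangle$ lifts to a homomorphism $S\to\UT_3(\mathbb Z)$. The lift sends $R$ into the center, and so factors through $S/[R,R]$. The images of $g$ and $h$ then commute and generate $\UT_3(\mathbb Z)$ modulo its center, which is absurd.

Now let $g\notin M$ and $h,h'\in C_G(g)$. By the second claim, $\overline h$ and $\overline{h'}$ have nonzero powers in $\langle\overline g\rangle$, so they commute. Hence $[h,h']\in C_M(g)=1$. If instead $1\neq g\in M$, the first claim gives $C_G(g)=M$. Thus all nontrivial elements of $G$ have abelian centralizers. It follows that every centralizer other than $1$ and $G$ is a maximal abelian subgroup. As $G$ is not abelian, $\dim(G)=2$.

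For $\eta\subseteq\mathbb Z$, let $H_\eta$ be the preimage in $G$ of the abelian group
\[
\langle\, a_i\ (i\in\eta),\ \ b_i\ (i\notin\eta)\,\rangle\leq Q .
\]
Each $H_\eta$ is metabelian. If a subgroup virtually contains two of the $H_\eta$, its image in $Q$ contains $a_i^r$ and $b_i^r$ for some $i$ and some $r\geq1$. These generate a nonabelian free group, so the subgroup is not solvable. Since $G$ is countable, one of the $H_\eta$ is as required.
\end{proof}

A countable group has only countably many finitely generated subgroups, so the counting argument leaves one case open:

\medskip

{\em Does every finitely generated solvable subgroup of an $\MC$ group lie in a definable solvable subgroup?}

\end{document}
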